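\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=teal,linkcolor=teal,urlcolor=teal]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\alph*)}}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\bD{{\mathbf D}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\tcM{\widetilde{\mathcal{M}}}
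\def\de{\partial}
\def\LV{{}^LV}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\MHM}{MHM}

\begin{document}

\title[The restriction theorem for generalized $V$-filtrations]{A short proof of the restriction theorem\\ for generalized $V$-filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Dirks and Olano showed that the restrictions $\sigma^!M$ and $\sigma^*M$ of a mixed Hodge module on $X\times\A^r$ to the zero section are computed, with their Hodge and weight filtrations, by Koszul complexes built from Sabbah's $V$-filtration along any non-degenerate slope. We give a short proof of the full statement from Saito's theory of hypersurfaces and the six functor formalism.

After specialization, a single induction on $r$ gives the filtered acyclicity results and shows that the Koszul complexes vanish on localizations along coordinate hyperplanes. The restriction formulas, strictness and the comparison of weights then follow from the \v{C}ech complex. No cyclic covers are needed, and the case of the usual $V$-filtration is not assumed.
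\end{abstract}

\maketitle

\section{Introduction}

The restriction of a mixed Hodge module to a smooth hypersurface can be read off from the $V$-filtration. In higher codimension, the corresponding statement was proved by Chen and Dirks \cite{CD}, and reproved more simply by Chen, Dirks and Saito \cite{CDS}. Chen, Dirks and Olano \cite{CDO} extended it to Sabbah's generalized $V$-filtrations \cite{Sab}, in which the equations of the subvariety carry different weights, and applied it to weighted homogeneous complete intersections. This note gives a direct proof of their theorem.

Let $X$ be a smooth complex algebraic variety and let $T=X\times\A^r_t$, with zero section $\sigma\colon X\to T$ and projection $\pi\colon T\to X$. Fix a \emph{non-degenerate slope}, that is, a linear form $L=\sum_{i=1}^ra_is_i$ with all $a_i\in\Z_{>0}$. For $I\subseteq\{1,\dots,r\}$, put
\[
a_I=\sum_{i\in I}a_i,\qquad |L|=\sum_{i=1}^r a_i,\qquad E=\sum_{i=1}^ra_i\de_{t_i}t_i=L(t\de_t)+|L|.
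\]
Let $M$ be a mixed Hodge module on $T$, with underlying bi-filtered left $\cD_T$-module $(\cM,F,W)$. Sabbah's filtration $\LV^\bullet\cM$ is recalled in Section \ref{sect-LV}. The operator $t_i$ raises its index by $a_i$, the operator $\de_{t_i}$ lowers it by $a_i$, and $E-\chi$ is nilpotent on the graded piece $\Gr_L^\chi(\cM)$.

Write $e_I$ for the standard basis of the exterior algebra on $e_1,\dots,e_r$, and $\iota_i$ for the contraction dual to $e_i$. For $\chi\in\Q$, there are three filtered Koszul-like complexes of $\cD_X$-modules:
\begin{align*}
F_pA_L^\chi(\cM)&=\bigoplus_I F_{p+r}\LV^{\chi+a_I}\cM\,e_I, & d&=\sum_i t_i\,e_i\wedge, & \deg e_I&=|I|,\\
F_pB_L^\chi(\cM)&=\bigoplus_I F_{p+r}\Gr_L^{\chi+a_I}(\cM)\,e_I, & d&=\sum_i t_i\,e_i\wedge, & \deg e_I&=|I|,\\
F_pC_L^\chi(\cM)&=\bigoplus_I F_{p+r-|I|}\Gr_L^{\chi+a_I}(\cM)\,e_I, & d&=\sum_i \de_{t_i}\iota_i, & \deg e_I&=-|I|.
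\end{align*}
Let $W_\bullet\Gr_L^\chi(\cM)$ be the monodromy filtration of $E-\chi$ relative to $\Gr_L^\chi(W_\bullet\cM)$. Taken term by term, it defines filtrations $W$ on $B_L^0(\cM)$ and $C_L^0(\cM)$, and hence on their cohomology.

\begin{introthm}[Chen--Dirks--Olano \cite{CDO}]\label{thm-main}
For every mixed Hodge module $M$ on $T$ and every non-degenerate slope $L$, the following hold.
\begin{enumerate}
\item If $\chi>0$, then $A_L^\chi(\cM,F)$ and $B_L^\chi(\cM,F)$ are filtered acyclic. If $\chi<0$, then $C_L^\chi(\cM,F)$ is filtered acyclic.
\item In the filtered derived category of $\cD_X$-modules,
\[
\sigma^!(\cM,F)\cong A_L^0(\cM,F)\cong B_L^0(\cM,F),\qquad \sigma^*(\cM,F)\cong C_L^0(\cM,F),
\]
and all of these complexes are strict.
\item These isomorphisms identify $W_k\cH^iB_L^0(\cM)$ with $W_{k+i}\cH^i\sigma^!\cM$, and $W_k\cH^{-i}C_L^0(\cM)$ with $W_{k-i}\cH^{-i}\sigma^*\cM$. In particular, there are isomorphisms
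\begin{align*}
\Gr^W_k\cH^iB_L^0(\cM,F)&\cong\Gr^W_{k+i}\cH^i\sigma^!(\cM,F),\\
\Gr^W_k\cH^{-i}C_L^0(\cM,F)&\cong\Gr^W_{k-i}\cH^{-i}\sigma^*(\cM,F)
\end{align*}
of filtered $\cD_X$-modules which underlie polarizable Hodge modules.
\end{enumerate}
\end{introthm}

Specialization reduces the theorem to the case in which $(\cM,F)$ is graded by the generalized eigenspaces $\cM^\chi$ of $E$. As in \cite[\S2.1]{CDS} and \cite{CDO}, we then filter the complexes by the $V$-filtration along $t_r$ and use induction on $r$. Two observations make the argument short.

First, this filtration vanishes in high degree on each $F_p\cM^\chi$, because $F_p\cM$ is coherent and the $a_i$ are positive. So there is no convergence problem to solve.

Second, let $D_r=\{t_r=0\}$. The induction which proves (a) also shows that $B^0_L$ is filtered acyclic on $M(*D_r)$, and that $C^0_L$ is filtered acyclic on $M(!D_r)$. By the \v{C}ech complex, $B^0_L$ then takes the same value on $M$ as on $\sigma_*\sigma^!M$, where it is trivial to compute, and similarly for $C^0_L$. Strictness needs no separate proof, since every complex of mixed Hodge modules is strict. The same vanishing gives $\pi_*M\cong\sigma^*M$, which determines the weights.

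\begin{rmk}
For $a_1=\dots=a_r=1$, the proof in \cite{CDS} handles convergence by adic completion, strictness by choosing $t_r$ to be a general linear form, and weights by blowing up the zero section. A general linear form is not available when the $a_i$ differ. The proof in \cite{CDO} therefore reduces to the case $a_1=\dots=a_r=1$ by a second induction using cyclic covers. It keeps the completion argument, and it passes to pure modules with strict support by means of Deligne's splitting of the relative monodromy filtration. None of these steps occurs here, and no result of \cite{CD,CDS,CDO} is used as an input.
\end{rmk}

\begin{rmk}
Besides the induction, we borrow the following ideas. Specialization is due to Verdier \cite{Ver}, and to Saito \cite[2.30]{SaiMHM} for Hodge modules, as is its compatibility with restriction. Its relation to the $V$-filtration is in \cite[\S1.3]{BMS}; the version for slopes, which goes back to Lei Wu, is in \cite[\S3]{CDO}. For the usual $V$-filtration, the homotopy of Lemma \ref{lem-homotopy} and the idea of comparing the Koszul complexes with the \v{C}ech complex come from \cite{CD}. The weight statement is reduced to a purity statement for monodromic modules in \cite{CDS}. Proving purity from a contracting action is a classical device \cite{Spr,Bra}, and for $\pi_*\cong\sigma^*$ see also \cite[Prop.~10.4]{Gin}. In \cite{CDO} that isomorphism is a corollary of Theorem \ref{thm-main}; here it is a step in the proof.
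\end{rmk}

\textit{Outline.} Section \ref{sect-prelim} states the facts from Saito's theory that we use. Section \ref{sect-LV} introduces the $\LV$-filtration, graded modules and specialization. Section \ref{sect-loc} contains the induction, which is Proposition \ref{prop-key}, and Subsection \ref{subsect-proof} deduces Theorem \ref{thm-main}.

\section{Preliminaries}\label{sect-prelim}

We use algebraic left $\cD$-modules. Hodge filtrations are indexed as in \cite{CDO}: smooth pull-back does not shift them, and direct image under a closed embedding shifts them by the codimension. A quasi-coherent sheaf on a variety affine over $X$ is identified with its direct image on $X$.

A filtered complex $(K,F)$ is \emph{filtered acyclic} if every $F_pK$ is acyclic. It is \emph{strict} if all the maps $\cH^iF_pK\to\cH^iK$ are injective. Both properties are invariant under filtered quasi-isomorphism.

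\subsection{Mixed Hodge modules}
Let $Y$ be a smooth variety. For $M\in\MHM(Y)$, each $F_p\cM$ is $\cO_Y$-coherent, and the functors $M\mapsto F_p\cM$ and $M\mapsto W_kM$ are exact \cite[\S5.1]{SaiMHP}. Hence an object of $D^b\MHM(Y)$ has an underlying strict filtered complex, well defined in the filtered derived category. The object is zero if that complex is acyclic after forgetting $F$.

These derived categories carry a duality $\bD$ and functors $f_*,f_!,f^*,f^!$ with the usual formal properties \cite[\S4]{SaiMHM}. They lift the functors on constructible complexes, and so those on regular holonomic $\cD$-modules \cite[Thm.~7.1.1]{HTT}. An object $K$ has \emph{weights $\le k$} (resp.\ $\ge k$) if each $\cH^iK$ has weights $\le k+i$ (resp.\ $\ge k+i$). Duality reverses weights, and by \cite[(4.5.2)]{SaiMHM},
\begin{equation}\label{eq-weights}
f^*,\ f_!\text{ preserve weights}\le k,\qquad f^!,\ f_*\text{ preserve weights}\ge k.
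\end{equation}
If $q$ is smooth of relative dimension one, then $q^*[1]$ is exact, raises weights by one, and satisfies $\bD(q^*M[1])\cong(q^*\bD M[1])(1)$.

\subsection{\texorpdfstring{$V$}{V}-filtrations of hypersurfaces}
Let $M\in\MHM(Y\times\A^1_t)$, let $D=\{t=0\}$, and let $j$ be the inclusion of the complement of $D$. The module $\cM$ has a Kashiwara--Malgrange filtration $V^\bullet\cM$ along $t$, which is the case $r=a_1=1$ of Definition \ref{defi-LV} below. By \cite[\S3.2]{SaiMHP}, we have bijections
\begin{align}
t&\colon F_pV^\beta\cM\xrightarrow{\ \sim\ }F_pV^{\beta+1}\cM &&\text{for }\beta>0,\label{eq-t}\\
\de_t&\colon F_p\Gr_V^{\beta+1}(\cM)\xrightarrow{\ \sim\ }F_{p+1}\Gr_V^\beta(\cM) &&\text{for }\beta<0,\label{eq-d}
\end{align}
and consequently
\begin{equation}\label{eq-FV}
F_pV^\beta\cM=V^\beta\cM\cap j_*j^*F_p\cM\quad(\beta>0),\qquad F_p\cM=\sum_{k\ge0}\de_t^kF_{p-k}V^0\cM .
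\end{equation}

The nearby and unipotent vanishing cycles $\psi_tM$ and $\phi_{t,1}M$ are mixed Hodge modules on $Y$, and depend exactly on $M$ \cite[\S2]{SaiMHM}. Their Hodge filtrations are
\[
F_p\psi_t\cM=\bigoplus_{0<\beta\le1}F_p\Gr_V^\beta(\cM),\qquad F_p\phi_{t,1}\cM=F_{p+1}\Gr_V^0(\cM).
\]
The weight filtration of $\psi_tM$ is the monodromy filtration of $\bigoplus_\beta(\de_tt-\beta)$ relative to $\psi_t(W_{\bullet+1}M)$. The object $\psi_tM$ depends only on $j^*M$. There are natural isomorphisms $\psi_t(P\boxtimes\Q^H_{\A^1}[1])\cong P$ for $P\in\MHM(Y)$, and $\psi_t\bD M\cong(\bD\psi_tM)(1)$ \cite[Prop.~2.6]{SaiMHM}.

The localizations $M(*D)=j_*j^*M$ and $M(!D)=j_!j^*M$ are mixed Hodge modules with the same $(V^{>0},F)$ as $M$. The morphism ${\rm Var}$ is an isomorphism for the first, and ${\rm can}$ is an isomorphism for the second \cite[Props.~2.8, 2.11]{SaiMHM}. In other words,
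\begin{equation}\label{eq-endpoint}
\text{at }\beta=0,\text{ \eqref{eq-t} holds for }M(*D)\text{ and \eqref{eq-d} holds for }M(!D).
\end{equation}
Together with \eqref{eq-FV}, this gives
\begin{equation}\label{eq-Floc}
F_p\cM(*D)=\sum_{k\ge0}\de_t^k\,t^{-1}F_{p-k}V^1\cM,\qquad F_p\cM(!D)=\sum_{k\ge0}\de_t^kF_{p-k}V^{>0}\cM.
\end{equation}
Since $t\colon\Gr_V^\beta\to\Gr_V^{\beta+1}$ is always bijective for $\beta\neq0$, it also gives $tV^\beta\cM(*D)=V^{\beta+1}\cM(*D)$ for every $\beta$.

\subsection{\texorpdfstring{\v{C}ech}{Cech} complexes}
On $T$, let $D_i=\{t_i=0\}$ and $D_I=\bigcup_{i\in I}D_i$. The mixed Hodge modules $M(*D_I)$ and $M(!D_I)$ are obtained by localizing along the $D_i$ with $i\in I$, in any order.

\begin{lem}\label{lem-Cech}
Let $\Phi$ be a triangulated functor on $D^b\MHM(T)$ and let $M\in\MHM(T)$.
\begin{enumerate}
\item If $\Phi(M(*D_I))=0$ for all $I\ne\emptyset$, then $\Phi(\sigma_*\sigma^!M)\to\Phi(M)$ is an isomorphism.
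\item If $\Phi(M(!D_I))=0$ for all $I\ne\emptyset$, then $\Phi(M)\to\Phi(\sigma_*\sigma^*M)$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j$ be the inclusion of $T\setminus\sigma(X)=\bigcup_i(T\setminus D_i)$. Up to shift, the cones of the two adjunction morphisms are $j_*j^*M$ and $j_!j^*M$. They are represented by the \v{C}ech complexes of this covering \cite[\S4.4]{SaiMHM}, whose terms are finite direct sums of the $M(*D_I)$, respectively the $M(!D_I)$, with $I\neq\emptyset$.
\end{proof}

\section{Generalized \texorpdfstring{$V$}{V}-filtrations}\label{sect-LV}

Grade $\cD_T$ by placing $\cD_X$ in degree $0$, $t_i$ in degree $a_i$ and $\de_{t_i}$ in degree $-a_i$. Then $[E,-]$ is multiplication by $n$ in degree $n$. Let $\LV^n\cD_T$ be the part of degree at least $n$, and let $R=\bigoplus_{n\in\Z}\LV^n\cD_T\,u^{-n}$ be the Rees ring.

\begin{defi}[\cite{Sab}]\label{defi-LV}
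An \emph{$\LV$-filtration} of a coherent $\cD_T$-module $\cM$ is an exhaustive, decreasing, discrete and left continuous $\Q$-indexed filtration such that
\begin{enumerate}
\item $\LV^n\cD_T\cdot\LV^\chi\cM\subseteq\LV^{\chi+n}\cM$ for all $n$ and $\chi$,
\item $\bigoplus_{n\in\Z}\LV^n\cM\,u^{-n}$ is locally finitely generated over $R$,
\item $E-\chi$ is nilpotent on $\Gr_L^\chi(\cM)=\LV^\chi\cM/\LV^{>\chi}\cM$ for all $\chi$.
\end{enumerate}
\end{defi}

There is at most one such filtration: by (a) and (b), any two contain bounded shifts of each other, and comparing eigenvalues in (c) then shows that they are equal. Existence for mixed Hodge modules is part of Proposition \ref{prop-deform}.

\begin{lem}\label{lem-homotopy}
Suppose $\cM$ has an $\LV$-filtration. For $\chi\neq0$, the unfiltered complexes $B_L^\chi(\cM)$ and $C_L^\chi(\cM)$ are acyclic.
\end{lem}
\begin{proof}
Put $h=\sum_ia_i\de_{t_i}\iota_i$ on the first complex and $h=\sum_ia_it_i\,e_i\wedge$ on the second. In both cases $dh+hd$ acts on $\Gr_L^{\chi+a_I}(\cM)e_I$ as
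\[
\sum_{i\notin I}a_i\de_{t_i}t_i+\sum_{i\in I}a_it_i\de_{t_i}=E-a_I.
\]
This is $\chi$ plus a nilpotent operator, so it is invertible.
\end{proof}

\subsection{Graded modules}
Let $\cM^\chi=\bigcup_n\ker(E-\chi)^n$. For a subsheaf such as $F_p\cM$, we write $F_p\cM^\chi$ for its intersection with $\cM^\chi$.

\begin{defi}
A mixed Hodge module $M$ on $T$ is \emph{$L$-graded} if $F_p\cM=\bigoplus_{\chi\in\Q}F_p\cM^\chi$ for every $p$.
\end{defi}

In that case $\cM=\bigoplus_\chi\cM^\chi$ is a graded $\cD_T$-module, and every $E$-stable subsheaf of vector spaces is graded. This applies to $\cD_T$-submodules and to the steps of the $V$-filtration along any $t_i$.

\begin{lem}\label{lem-graded}
Let $M$ be $L$-graded.
\begin{enumerate}
\item The subobjects and quotients of $M$, and all $M(*D_I)$ and $M(!D_I)$, are $L$-graded.
\item We have $\LV^\chi\cM=\bigoplus_{\chi'\ge\chi}\cM^{\chi'}$, and hence $F_p\Gr_L^\chi(\cM)=F_p\cM^\chi$.
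\end{enumerate}
\end{lem}
\begin{proof}
(a) Subobjects and quotients carry the induced Hodge filtration. By \eqref{eq-Floc}, the sheaves $F_p\cM(*D_i)$ and $F_p\cM(!D_i)$ are spanned by generalized eigenvectors of $E$ with rational eigenvalues. Now iterate.

(b) Locally on $X$, choose finitely many generators $m_\nu\in\cM^{\chi_\nu}$ of $\cM$. The degrees that occur lie in $\bigcup_\nu(\chi_\nu+\Z)$, so the proposed filtration is discrete. Its step of index $n\in\Z$ is $\sum_\nu\LV^{n-\lfloor\chi_\nu\rfloor}\cD_T\cdot m_\nu$, which gives finite generation. The other conditions are clear.
\end{proof}

\begin{eg}\label{eg-zero}
For $P\in\MHM(X)$, the module $M=\sigma_*P$ has $F_p\cM=\bigoplus_{\alpha\in\Z_{\geq0}^r}F_{p-r-|\alpha|}\cP\,\de_t^\alpha$, and $E$ acts on $\cP\de_t^\alpha$ as $-L(\alpha)$. So $M$ is $L$-graded, $\cM^\chi=0$ for $\chi>0$, and $F_{p+r}\cM^0=F_p\cP$. Only the term $I=\emptyset$ survives in $B^0_L$ and $C^0_L$, and therefore
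\[
B_L^0(\cM,F)=(\cP,F)=C_L^0(\cM,F),
\]
naturally in $P$.
\end{eg}

\subsection{Specialization}
Let $\widetilde T=X\times\A^r_z\times\A^1_u$, let $j$ be the inclusion of $\{u\ne0\}$, and define the smooth morphism $q\colon\{u\neq0\}\to T$ by $t_i=z_iu^{a_i}$. For $M\in\MHM(T)$, put
\[
\widetilde M=j_*q^*M[1],\qquad \Sp_L(M)=\psi_u\widetilde M.
\]
After renaming $z_i$ as $t_i$, we regard $\Sp_L$ as an exact functor from $\MHM(T)$ to itself.

We have $\tcM=\bigoplus_{k\in\Z}\cM u^k$. By the chain rule, $z_i$ acts as $t_iu^{-a_i}$ and $\de_{z_i}$ acts as $\de_{t_i}u^{a_i}$. Thus $R=\cD_X[z,u]\langle\de_z\rangle$ and $E=\sum_ia_i\de_{z_i}z_i$. The chain rule also gives
\begin{equation}\label{eq-Euler}
\de_uu=E-|L|+k+1\quad\text{on }\cM u^k.
\end{equation}

\begin{prop}\label{prop-deform}
The module $\cM$ has an $\LV$-filtration, and the $V$-filtration of $\tcM$ along $u$ satisfies
\begin{equation}\label{eq-Rees}
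F_pV^\lambda\tcM=\bigoplus_{k\in\Z}F_p\LV^{\lambda+|L|-k-1}\cM\,u^k\qquad\text{for }\lambda>0.
\end{equation}
\end{prop}
\begin{proof}
Each $V^\lambda\tcM$ is stable under $\de_uu-E$, so by \eqref{eq-Euler} it is graded by the powers of $u$. Moreover $uV^\lambda\tcM=V^{\lambda+1}\tcM$ for every $\lambda$. Hence there is a single filtration $U^\bullet\cM$ with
\[
V^\lambda\tcM=\bigoplus_kU^{\lambda+|L|-k-1}\cM\,u^k\qquad\text{for all }\lambda\in\Q.
\]
It is exhaustive, decreasing, discrete and left continuous because $V$ is.

We check the conditions of Definition \ref{defi-LV}. Condition (a) holds because $R$ preserves each $V^\lambda\tcM$, and (c) follows from \eqref{eq-Euler}. The Rees module in (b) is $V^{1-|L|}\tcM$, which locally has finitely many homogeneous generators over $R\langle\de_uu\rangle$. By \eqref{eq-Euler}, they generate it over $R$. So $U=\LV$.

Finally, $j_*j^*F_p\tcM=\bigoplus_kF_p\cM\,u^k$, so \eqref{eq-Rees} follows from \eqref{eq-FV}.
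\end{proof}

\begin{cor}\label{cor-Sp}
Let $M\in\MHM(T)$ and $S=\Sp_L(M)$.
\begin{enumerate}
\item $S$ is $L$-graded, and $(\cS^\chi,F,W)=(\Gr_L^\chi(\cM),F,W)$ compatibly with $\cD_X$, $t_i$ and $\de_{t_i}$. In particular, $M$ and $S$ have the same filtered complexes $B_L^\chi$ and $C_L^\chi$.
\item The functors $M\mapsto F_p\Gr_L^\chi(\cM)$ are exact.
\item There are natural isomorphisms $\Sp_L\circ\,\sigma_*\cong\sigma_*$ and $\Sp_L\circ\,\bD\cong\bD\circ\Sp_L$.
\end{enumerate}
\end{cor}
\begin{proof}
Each $\chi\in\Q$ is uniquely of the form $\lambda+|L|-k-1$ with $\lambda\in(0,1]$ and $k\in\Z$. So \eqref{eq-Rees} gives $F_p\cS=\bigoplus_\chi F_p\Gr_L^\chi(\cM)$. On the summand of index $\chi$ we have $\de_uu-\lambda=E-\chi$, by \eqref{eq-Euler}. Since $\psi_u(W_{\bullet+1}\widetilde M)=\Sp_L(W_\bullet M)$, the filtration $W_\bullet\cS$ is the monodromy filtration of $\bigoplus_\chi(E-\chi)$ relative to $\bigoplus_\chi\Gr_L^\chi(W_\bullet\cM)$. It consists of $\cD_T$-submodules, so it is graded, and it restricts to the relative monodromy filtration on each summand. With Lemma \ref{lem-graded}(b), this proves (a). Part (b) follows, because $M\mapsto F_p\cS$ is exact.

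For $P\in\MHM(X)$, the module $q^*\sigma_*P[1]$ is the restriction to $\{u\neq0\}$ of $\sigma_*P\boxtimes\Q^H_{\A^1}[1]$, whose nearby cycles are $\sigma_*P$. This gives the first isomorphism in (c). The second is obtained by combining the duality formulas for $q^*[1]$ and $\psi_u$ from Section \ref{sect-prelim}; the Tate twists cancel.
\end{proof}

By (b), taking total complexes extends $B_L^0$ and $C_L^0$ to triangulated functors from $D^b\MHM(T)$ to the filtered derived category of $\cD_X$-modules.

\section{Localizations}\label{sect-loc}

We first treat $L$-graded modules. In the next two statements and their proofs, $V$ denotes the $V$-filtration along $t_r$.

\begin{lem}\label{lem-finite}
Let $M$ be $L$-graded, and fix $p$ and $\chi$. Then $F_pV^\beta\cM^\chi=0$ for $\beta\gg0$.
\end{lem}
\begin{proof}
The graded $\cO_X[t]$-module $F_p\cM$ is coherent and the $t_i$ have positive degree, so $F_p\cM^{\chi'}=0$ for $\chi'\ll0$. By \eqref{eq-t}, we have $F_pV^{1+n}\cM^\chi=t_r^n\,F_pV^1\cM^{\chi-na_r}$, which therefore vanishes for $n\gg0$.
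\end{proof}

\begin{prop}\label{prop-key}
Let $M$ be $L$-graded.
\begin{enumerate}
\item $B_L^\chi(\cM,F)$ is filtered acyclic for $\chi>0$, and $C_L^\chi(\cM,F)$ is filtered acyclic for $\chi<0$.
\item For $J\neq\emptyset$, both $B_L^0(\cM(*D_J),F)$ and $C_L^0(\cM(!D_J),F)$ are filtered acyclic.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $r$. For $r=0$ we have $E=0$ and $\cM=\cM^0$, so the statement is trivial. Let $r\ge1$, and put $L'=\sum_{i<r}a_is_i$, $E'=E-a_r\de_{t_r}t_r$ and $\cM_\beta=\Gr_V^\beta(\cM)$.

Both $F$ and $V$ are graded, and $\de_{t_r}t_r-\beta$ is nilpotent on $\cM_\beta$. So $F_p\cM_\beta$ is graded by the generalized eigenspaces of $E'$, with
\begin{equation}\label{eq-regrade}
F_p\cM_\beta^{\chi-a_r\beta}=\Gr_V^\beta(F_p\cM^\chi).
\end{equation}
In particular, $\psi_{t_r}M$ and $\phi_{t_r,1}M$ are $L'$-graded. By \eqref{eq-t} and \eqref{eq-d}, every $(\cM_\beta,F)$ is isomorphic, up to a shift of $F$, to a direct summand of the filtered $\cD$-module underlying one of these two. Thus (a) holds for every $(\cM_\beta,F)$ and the slope $L'$, by induction.

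Identify $\Gr_L^\chi(\cM)$ with $\cM^\chi$ by Lemma \ref{lem-graded}. Define subcomplexes $V^\beta$ of $F_pB_L^\chi(\cM)$ and $F_pC_L^\chi(\cM)$ by intersecting the coefficient of $e_I$ with $V^\beta\cM$ if $r\notin I$, and with $V^{\beta+1}\cM$ if $r\in I$. These filtrations are exhaustive and discrete, and they vanish for $\beta\gg0$ by Lemma \ref{lem-finite}. So each of the two complexes is acyclic as soon as all its graded pieces are.

Put $\gamma=\chi-a_r\beta$, and separate the terms with $r\notin I$ from those with $r\in I$. By \eqref{eq-regrade}, the graded pieces $\Gr_V^\beta F_pB_L^\chi(\cM)$ and $\Gr_V^\beta F_pC_L^\chi(\cM)$ are, up to shift and signs, the cones of
\begin{align}
t_r&\colon F_{p+1}B_{L'}^{\gamma}(\cM_\beta)\longrightarrow F_{p+1}B_{L'}^{\gamma}(\cM_{\beta+1}),\label{eq-coneB}\\
\de_{t_r}&\colon F_pC_{L'}^{\gamma}(\cM_{\beta+1})\longrightarrow F_{p+1}C_{L'}^{\gamma}(\cM_\beta).\label{eq-coneC}
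\end{align}
The map \eqref{eq-coneB} is an isomorphism if $\beta>0$, by \eqref{eq-t}. Its source and target are acyclic if $\gamma>0$, by induction. When $\chi\ge0$, one of these two cases occurs unless $\chi=\beta=0$.

Likewise, \eqref{eq-coneC} is an isomorphism if $\beta<0$, by \eqref{eq-d}, and its source and target are acyclic if $\gamma<0$. When $\chi\le0$, one of these two cases occurs unless $\chi=\beta=0$. This proves (a).

For (b), renumber the coordinates, together with their weights, so that $r\in J$. The modules $M(*D_J)$ and $M(!D_J)$ are $L$-graded by Lemma \ref{lem-graded}, so the preceding argument applies to them with $\chi=0$. Only $\beta=0$ remains. There \eqref{eq-endpoint} says that \eqref{eq-coneB} is an isomorphism for $M(*D_J)$, and that \eqref{eq-coneC} is an isomorphism for $M(!D_J)$.
\end{proof}

\begin{cor}\label{cor-graded}
For $L$-graded $M$, there are isomorphisms
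\[
\sigma^!(\cM,F)\cong B_L^0(\cM,F),\qquad \sigma^*(\cM,F)\cong C_L^0(\cM,F)
\]
in the filtered derived category, natural in $M$. Moreover, $\pi_*M\cong\sigma^*M$ in $D^b\MHM(X)$. In particular, if $M$ has weights $\ge k$, then so does $\sigma^*M$.
\end{cor}
\begin{proof}
By Proposition \ref{prop-key}(b), Lemma \ref{lem-Cech} applies to $B_L^0$ and $C_L^0$. It gives natural isomorphisms
\[
B_L^0(\sigma_*\sigma^!M)\xrightarrow{\ \sim\ }B_L^0(M),\qquad C_L^0(M)\xrightarrow{\ \sim\ }C_L^0(\sigma_*\sigma^*M).
\]
Represent $\sigma^!M$ and $\sigma^*M$ by bounded complexes in $\MHM(X)$ and apply Example \ref{eg-zero} to each term. This identifies the two outer complexes with $\sigma^!(\cM,F)$ and $\sigma^*(\cM,F)$.

Next, let $M'=M(!D_I)$ with $I\neq\emptyset$. The $\cD$-module direct image of $\cM'$ under $\pi$ is the Koszul complex of $\de_{t_1},\dots,\de_{t_r}$ on $\cM'$. As $M'$ is $L$-graded, this complex is $\bigoplus_\chi C_L^\chi(\cM')$. It is acyclic by Lemma \ref{lem-homotopy} and Proposition \ref{prop-key}(b). So $\pi_*M'=0$, and Lemma \ref{lem-Cech} gives $\pi_*M\cong\pi_*\sigma_*\sigma^*M=\sigma^*M$. The last assertion follows from \eqref{eq-weights}.
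\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{subsect-proof}
Now let $M$ be any mixed Hodge module on $T$, and let $S=\Sp_L(M)$.

\begin{proof}[Proof of {\rm(a)}, filtered acyclicity]
The claims for $B_L^\chi$ and $C_L^\chi$ follow from Proposition \ref{prop-key}(a) for $S$, by Corollary \ref{cor-Sp}(a).

For $A_L^\chi$, fix $p$. The $\cO_X[z,u]$-module $F_{p+r}V^1\tcM$ is coherent, being a quasi-coherent submodule of $F_{p+r}\tcM$. By \eqref{eq-Rees}, the Koszul complex of $z_1,\dots,z_r$ on it is $\bigoplus_{n\in\Z}F_pA_L^n(\cM)$, and multiplication by $u$ lowers $n$ by one. The cohomology of this Koszul complex is killed by the $z_i$, so it is coherent over $\cO_X[u]$. It therefore vanishes for $n\gg0$.

So $F_pA_L^n(\cM)$ is acyclic for $n\gg0$. The subcomplexes $F_pA_L^\chi(\cM)$ form a discrete filtration with graded pieces $F_pB_L^\chi(\cM)$, and these are acyclic for $\chi>0$. Hence $F_pA_L^\chi(\cM)$ is acyclic for all $\chi>0$.
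\end{proof}

\begin{proof}[Proof of {\rm(b)}, restriction functors]
By (a), the projection $A_L^0(\cM,F)\to B_L^0(\cM,F)$ is a filtered quasi-isomorphism. We claim that
\begin{equation}\label{eq-SpRestr}
\sigma^!M\cong\sigma^!S,\qquad\sigma^*M\cong\sigma^*S\qquad\text{in }D^b\MHM(X).
\end{equation}

For any $M'\in\MHM(T)$, forgetting the filtrations, we have quasi-isomorphisms
\[
\sigma^!\Sp_L(\cM')\cong B_L^0(\cM')\cong A_L^0(\cM')\cong\bigcup_{\chi\le0}A_L^\chi(\cM').
\]
The first is Corollary \ref{cor-graded} for $\Sp_L(M')$, the second was just noted, and the third follows from Lemma \ref{lem-homotopy}. The union is the Koszul complex of $t_1,\dots,t_r$ on $\cM'$, which is acyclic if some $t_i$ acts bijectively. Hence the functor $\sigma^!\Sp_L$ vanishes on $M(*D_I)$ for $I\neq\emptyset$. Lemma \ref{lem-Cech} and Corollary \ref{cor-Sp}(c) now give
\[
\sigma^!S\cong\sigma^!\Sp_L(\sigma_*\sigma^!M)\cong\sigma^!\sigma_*\sigma^!M\cong\sigma^!M.
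\]
Applying this to $\bD M$ and dualizing gives the second half of \eqref{eq-SpRestr}, since $\Sp_L$ commutes with $\bD$.

Combining \eqref{eq-SpRestr} with Corollary \ref{cor-graded} for $S$, we obtain
\begin{equation}\label{eq-final}
\begin{aligned}
\sigma^!(\cM,F)&\cong\sigma^!(\cS,F)\cong B_L^0(\cS,F)=B_L^0(\cM,F),\\
\sigma^*(\cM,F)&\cong\sigma^*(\cS,F)\cong C_L^0(\cS,F)=C_L^0(\cM,F).
\end{aligned}
\end{equation}
The complexes on the left underlie complexes of mixed Hodge modules, so they are strict. Hence so are $A_L^0(\cM,F)$, $B_L^0(\cM,F)$ and $C_L^0(\cM,F)$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}, weight filtrations]
Let $\sigma^?$ be either $\sigma^*$ or $\sigma^!$. We claim that
\[
\sigma^?(W_kS)\text{ has weights}\le k,\qquad \sigma^?(S/W_kS)\text{ has weights}\ge k+1.
\]
For $\sigma^*(W_kS)$ and $\sigma^!(S/W_kS)$, this is \eqref{eq-weights}. For $\sigma^*(S/W_kS)$, it is Corollary \ref{cor-graded}, because $S/W_kS$ is $L$-graded. Finally, $\bD(W_kS)$ has weights $\ge-k$, and it is $L$-graded because it is a quotient of $\bD S\cong\Sp_L(\bD M)$. By the same corollary, $\sigma^!(W_kS)\cong\bD\sigma^*\bD(W_kS)$ has weights $\le k$.

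Consider the exact sequence of mixed Hodge modules
\[
\cH^i\sigma^?(W_kS)\longrightarrow\cH^i\sigma^?S\longrightarrow\cH^i\sigma^?(S/W_kS),\qquad i\in\Z.
\]
The left term has weights $\le k+i$ and the right term has weights $>k+i$. So the image of the first map is exactly $W_{k+i}\cH^i\sigma^?S$, which \eqref{eq-SpRestr} identifies with $W_{k+i}\cH^i\sigma^?M$.

By Corollary \ref{cor-Sp}(a), we have $W_kB_L^0(\cM)=B_L^0(W_k\cS)$ and $W_kC_L^0(\cM)=C_L^0(W_k\cS)$. The isomorphisms of Corollary \ref{cor-graded} are natural for the inclusion $W_kS\to S$. Therefore \eqref{eq-final} carries the same image onto $W_k\cH^iB_L^0(\cM)$ when $\sigma^?=\sigma^!$, and onto $W_k\cH^iC_L^0(\cM)$ when $\sigma^?=\sigma^*$. These identifications of cohomology respect $F$ by (b), so passing to $\Gr^W$ completes the proof.
\end{proof}

\end{document}
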